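# The sharp range of the GUE-corners approximation in boundary-weighted six-vertex models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitrov and Rychnovsky proved that a fixed number $k$ of bottom rows of a boundary-weighted ferroelectric six-vertex model converge to the GUE-corners process as the size parameter $M$ grows. We prove that the approximation holds, both for the positions and on average for the microscopic gaps, if and only if $k=o(M)$. We also couple all rows with a single GUE matrix, with error $O(k\log(e+M/k))$ in row $k$. For $k\le cM$ this is optimal up to the logarithm.

## 1. Introduction

Section 1.1 gives the context of the problem. Section 1.2 defines the model, states the results and sketches their proofs.

### 1.1. Preface

Large six-vertex configurations typically split into frozen and disordered regions. A point where a disordered region touches a straight part of the boundary is called a turning point. Near such a point the configuration is expected to resemble the eigenvalues of the corners of a GUE matrix. This is known for tilings [JN, OR, AG] and for domain wall boundary conditions with $\Delta<1$ [Go, GL]. For a ferroelectric model coming from the work of Borodin and Petrov [BoP], it was proved at one turning point by Dimitrov [Di] and at the other by Dimitrov and Rychnovsky [DR].

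These theorems concern a fixed number of rows. We ask how far from the boundary the description in [DR] remains valid. Row $k$ has $k$ particles in a window of length about $\sqrt{kM}$, so one expects about $k^{5/2}M^{-1/2}$ collisions between particles of consecutive rows among the first $k$. Each collision changes the weight by a constant factor, and for $k\gg M^{1/5}$ they cannot be discarded. No determinantal structure is known for the model. Its weights also lie outside the monotone regime used by Liao and Zhang [LZ] for the arctic boundary of the domain wall model. We show that the GUE-corners process nevertheless describes every sublinear number of rows.

### 1.2. Model and results

Fix $v^{-1}>u>s>1$ and put
$$q=s^{-2},\qquad t=\frac{s(u-s)}{su-1},\qquad A=\frac{s-v}{s(1-sv)},\qquad \alpha=At .$$
Then $q,t,\alpha\in(0,1)$ and $A>1$. The type $(i_1,j_1;i_2,j_2)$ of a vertex lists the occupations of its bottom, left, top and right edges. We use two sets of weights.

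| type | $(0,0;0,0)$ | $(1,1;1,1)$ | $(1,0;1,0)$ | $(0,1;0,1)$ | $(1,0;0,1)$ | $(0,1;1,0)$ |
|---|---|---|---|---|---|---|
| $w$ | $1$ | $1$ | $qt$ | $t$ | $1-qt$ | $1-t$ |
| $w^*$ | $1$ | $q$ | $A$ | $A$ | $A-1$ | $A-q$ |

Let $\mathcal S_j$ be the set of integer sequences $1\le\lambda_1<\dots<\lambda_j$, and write $|\lambda|=\sum\lambda_i$. Consider one row of vertices in columns $1,2,\dots$, with paths entering from below at $\mu$ and leaving through the top at $\lambda$. If one further path enters from the left, let $F_{\lambda/\mu}$ be the product of the weights $w$. If none does, let $G_{\lambda/\mu}$ be the product of the weights $w^*$. Both are zero if no such configuration exists.

Put $f_0\equiv1$ and $f_{m+1}(\lambda)=\sum_\mu G_{\lambda/\mu}f_m(\mu)$. The model is
$$\mathbb P^{N,M}_{u,v}(\lambda^1,\dots,\lambda^N)\ \propto\ f_M(\lambda^N)\prod_{j=1}^NF_{\lambda^j/\lambda^{j-1}},\qquad \lambda^j\in\mathcal S_j. \tag{1.1}$$
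This is the measure of [DR], with rows listed in increasing order; see Section 2.1. As there, we set $Y^j_i=(\lambda^j_i-aM)/(d\sqrt M)$, where
$$a=\frac{v(u-s^{-1})(s^{-1}u-1)}{(1-uv)(1-quv)},\qquad d=\Big(a\,\frac{1+\alpha}{1-\alpha}-a^2\Big)^{1/2}.$$

Let $X^j_1\le\dots\le X^j_j$ be the eigenvalues of the $j\times j$ corner of a random Hermitian matrix $H$ with density proportional to $e^{-\operatorname{Tr}H^2/2}$. The array $X$ is the *GUE-corners process*.

The *sites* of an array of rank $k$ are $V_k=\{(i,j):1\le i\le j\le k\}$. Its *gaps* are the $k(k-1)$ differences $x^j_i-x^{j+1}_i$ and $x^{j+1}_{i+1}-x^j_i$. We denote them by $g_e(x)$, where $e$ ranges over the corresponding set $E_k$ of *edges*. The arrays $X$ and $Y$ lie in the cone $\mathcal C_k=\{x:g_e(x)\ge0\text{ for all }e\}$. The entries of $X$ have order $k^{1/2}$ and its typical gaps have order $k^{-1/2}$. We therefore use the norm
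$$\|x\|_k=k^{-1/2}\max_{p\in V_k}|x_p|+k^{-3/2}\sum_{e\in E_k}|g_e(x)|,$$
both of whose terms have order one for $x=X$.

**Theorem 1.1.** *Let $1\le k(M)\le N(M)$. There are couplings of $\mathbb P^{N,M}_{u,v}$ with the GUE-corners process such that*
$$\mathbb E\|Y-X\|_{k}\to0\qquad(M\to\infty)$$
*if and only if $k/M\to0$.*

For fixed $k$ this gives [DR, Theorem 1.3]. For all $1\ll k\ll M$, the first term of the norm shows that the points $Y^k_i/\sqrt k$ obey the semicircle law, with extreme points tending to $\pm2$. The second term shows that the gaps around a uniformly chosen site have the same limiting statistics as for GUE corners. The bulk limit of the latter is the bead process [Bo, ANM].

The next theorem quantifies the error in the positions. Throughout, $C$ and $c$ denote positive constants depending only on $s,u,v$, unless we indicate otherwise.

**Theorem 1.2.** *Let $N,M\ge1$.*

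*(a) There is a coupling of $\mathbb P^{N,M}_{u,v}$ with the GUE-corners process of rank $N$ such that, for all $x\ge0$,*
$$\mathbb P\Big(\max_{i\le k}\big|\lambda^k_i-aM-d\sqrt M X^k_i\big|>Ck\log(e+M/k)+x\ \text{ for some }k\le N\Big)\le e^{-cx}.$$

*(b) If $k\le\min(N,cM)$, then every coupling satisfies*
$$\mathbb E\max_{i\le k}\big|\lambda^k_i-aM-d\sqrt MX^k_i\big|\ge k/4 .$$

**Remark 1.3.** By (a), $\max_{V_k}|Y_p-X_p|\to0$ in $L^1$ if $k\log M=o(\sqrt M)$. If $k^3\log^2M=o(M)$, every entry is matched to within a vanishing fraction of the typical gap. For larger $k$ our microscopic statement is an average over sites. We expect that the logarithm in (a) can be removed for a given row, but we do not prove this.

The proofs use no contour integrals. We realize (1.1) as the law at time $M$ of a Markov chain of push-block type [BF, BoP]. It is built from the Yang–Baxter equation by the method of Bufetov and Petrov [BuP]. We compare this chain with Warren's interlacing Brownian motions [Wa].

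Gorin and Shkolnikov [GS] made such a comparison for a fixed number of rows and exactly reflected walks. Our use of the Komlós–Major–Tusnády coupling for a growing number of rows follows [BM, BS]. The additional difficulty here is that particles stick to their neighbors. Lemma 3.1 shows that the resulting errors do not accumulate in time.

For large $k$ this coupling does not resolve the gaps. We use it instead to show that the relative entropy with respect to GUE corners is $o(k^2)$. We then adapt the transport argument of Cordero-Erausquin [CE] to show that this much entropy cannot change a positive fraction of the gaps.

### 1.3. Outline of the paper

Section 2 constructs the Markov chain, and Section 3 proves Theorem 1.2(a). Section 4 bounds the collisions and the entropy, and proves Theorem 1.2(b). Section 5 deduces Theorem 1.1 from Proposition 5.1, which is proved in Section 6.

## 2. A local dynamics on interlacing arrays

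We first match our notation with [DR]. We then construct the Markov chain and describe the motion of one particle.

### 2.1. The weights and the constants

The weights $w_u,w^c_v$ of [DR, (2.1), (2.2)] satisfy
$$w=(-1)^{j_1}s^{2j_1-j_2}w_u,\qquad w^*=(-1)^{j_1}s^{j_2-2j_1}w^c_v.$$
Hence the one-row functions $\mathsf F_{\lambda/\mu}(u)$ and $\mathsf G^c_{\lambda/\mu}(v)$ of [DR] are constant multiples of $(-s)^{|\mu|-|\lambda|}F_{\lambda/\mu}$ and $(-s)^{|\lambda|-|\mu|}G_{\lambda/\mu}$.

The boundary weight in [DR, (1.5)] is obtained by applying $\mathsf G^c(v)$ $M$ times to $(-1)^N(-s)^{|\mu|}\mathbf 1_{\mu\in\mathcal S_N}$. No repeated entries arise, because $w^c_v(1,1;2,0)=0$. The powers of $-s$ cancel, and we obtain (1.1).

Define
$$\Pi=A+\frac{t(A-1)(A-q)}{1-At}=\frac{1-quv}{1-uv},$$
and let $\xi$ have the law
$$\mathbb P(\xi=0)=A/\Pi,\qquad \mathbb P(\xi=n)=(A-1)(A-q)A^{n-1}t^n/\Pi\quad(n\ge1).$$
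Direct computation gives
$$\mathbb E\xi=t\partial_t\log\Pi=a,\qquad \operatorname{Var}\xi=(t\partial_t)^2\log\Pi=d^2. \tag{2.1}$$
The constants called $b$ and $2c$ in [DR, Definition 1.2] are $-\partial_u\log t$ and $\partial_u^2\log\Pi-a\,\partial_u^2\log t$. By the chain rule, our $d$ is the same as theirs.

### 2.2. The Yang–Baxter update

Fix $\lambda\in\mathcal S_j$ and $\nu\in\mathcal S_{j-1}$. For each column $x$ define matrices indexed by $\{00,11,10,01\}$:
$$T_x(fg,f'g')=\sum_{m\in\{0,1\}}w(m,f;\mathbf 1_{x\in\lambda},f')\,w^*(m,g;\mathbf 1_{x\in\nu},g'),$$
$$T'_x(fg,f'g')=\sum_{m\in\{0,1\}}w(\mathbf 1_{x\in\nu},f;m,f')\,w^*(\mathbf 1_{x\in\lambda},g;m,g').$$
Then
$$F_{\lambda/\mu}G_{\nu/\mu}=\prod_xT_x(\sigma_{x-1},\sigma_x),\qquad F_{\kappa/\nu}G_{\kappa/\lambda}=\prod_xT'_x(\sigma'_{x-1},\sigma'_x).$$
Here $\sigma_x$ and $\sigma'_x$ record the horizontal edges to the right of column $x$. With $n_\lambda=\#\{i:\lambda_i\le x\}$, they are
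$$\sigma_x=(1+n_\mu-n_\lambda,\ n_\mu-n_\nu),\qquad \sigma'_x=(1+n_\nu-n_\kappa,\ n_\lambda-n_\kappa). \tag{2.2}$$

Put $\gamma=(1-qt)(A-1)$ and $\gamma'=(1-t)(A-q)$. Let $R$ have the nonzero entries
$$R(10,10)=R(01,01)=(1-\alpha)\Pi,\qquad \begin{pmatrix}R(00,00)&R(00,11)\\R(11,00)&R(11,11)\end{pmatrix}=\begin{pmatrix}1-\alpha&\gamma\\ \gamma'&q(1-\alpha)\end{pmatrix}.$$

**Lemma 2.1** (Yang–Baxter equation). *We have $RT_x=T'_xR$.*

*Proof.* All nonzero entries appear in the following table.

| $x$ belongs to | transitions | $T_x$ | $T'_x$ |
|---|---|---|---|
| neither | $00\to00,\ 00\to11,\ 11\to00,\ 11\to11,\ 10\to10,\ 01\to01$ | $1,\gamma,0,\alpha,t,A$ | $1,0,\gamma',\alpha,t,A$ |
| both | the same | $q\alpha,0,\gamma',q,A,q^2t$ | $q\alpha,\gamma,0,q,A,q^2t$ |
| $\lambda$ only | $10\to00,\ 10\to11,\ 00\to01,\ 11\to01$ | $1-t,\ A-1,\ qt(A-1),\ (1-t)A$ | $(1-t)A,\ t(A-1),\ A-1,\ q(1-t)$ |
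| $\nu$ only | $01\to00,\ 01\to11,\ 00\to10,\ 11\to10$ | $A-q,\ q(1-qt),\ (1-qt)A,\ t(A-q)$ | $qt(A-q),\ (1-qt)A,\ 1-qt,\ A-q$ |

The claim follows by multiplying the matrices. The last two cases use
$$(1-\alpha)\Pi=A(1-\alpha)+t(A-1)(A-q)=qt(1-\alpha)+A(1-t)(1-qt).\qquad\square$$

Given $\mu$ with $F_{\lambda/\mu}G_{\nu/\mu}>0$, set $\sigma'_0=10$ and sample $\sigma'_1,\sigma'_2,\dots$ in turn with probabilities
$$P_x=\frac{T'_x(\sigma'_{x-1},\sigma'_x)R(\sigma'_x,\sigma_x)}{(T'_xR)(\sigma'_{x-1},\sigma_x)}. \tag{2.3}$$
By Lemma 2.1 the denominator is at least $R(\sigma'_{x-1},\sigma_{x-1})T_x(\sigma_{x-1},\sigma_x)$, which is positive by induction. The sequence is almost surely absorbed at $00$, so it determines some $\kappa\in\mathcal S_j$. Denote the law of $\kappa$ by $\mathsf U(\kappa\mid\mu,\lambda,\nu)$.

We now define a Markov chain $\lambda(m)$ on arrays of rank $N$. The weights $w$ are stochastic, so $\prod_jF_{\lambda^j/\lambda^{j-1}}$ is a probability measure. We take it as the law of $\lambda(0)$. At step $m$, for $j=1,\dots,N$ in turn, sample
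$$\lambda^j(m)\sim\mathsf U\big(\cdot\mid\lambda^{j-1}(m-1),\,\lambda^j(m-1),\,\lambda^{j-1}(m)\big).$$

**Proposition 2.2.** *The law of $\lambda(M)$ is $\Pi^{-NM}f_M(\lambda^N)\prod_jF_{\lambda^j/\lambda^{j-1}}$. In particular it is $\mathbb P^{N,M}_{u,v}$, and its first $k$ rows have law $\mathbb P^{k,M}_{u,v}$.*

*Proof.* Induction on $y$ and Lemma 2.1 give
$$\sum_{\sigma_0,\dots,\sigma_{y-1}}R(10,\sigma_0)\prod_{x\le y}T_x(\sigma_{x-1},\sigma_x)P_x=R(\sigma'_y,\sigma_y)\prod_{x\le y}T'_x(\sigma'_{x-1},\sigma'_x),$$
where $0/0$ is read as $0$. Taking $y$ large and $\sigma_y=\sigma'_y=00$, we get
$$\sum_\mu F_{\lambda/\mu}G_{\nu/\mu}\,\mathsf U(\kappa\mid\mu,\lambda,\nu)=\Pi^{-1}F_{\kappa/\nu}G_{\kappa/\lambda}.$$
Applying this for $j=1,\dots,N$ in turn gives
$$\sum_{\lambda^1,\dots,\lambda^{N-1}}\prod_jF_{\lambda^j/\lambda^{j-1}}\,\mathsf U(\kappa^j\mid\lambda^{j-1},\lambda^j,\kappa^{j-1})=\Pi^{-N}G_{\kappa^N/\lambda^N}\prod_jF_{\kappa^j/\kappa^{j-1}}.$$
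Multiply by $f_m(\lambda^N)$, sum over $\lambda^N$, and use induction on $m$. The last assertion holds because the first $k$ rows evolve autonomously. $\square$

### 2.3. The motion of one particle

We use the conventions $\nu_0=-\infty$ and $\mu_j=\nu_j=\lambda_{j+1}=+\infty$. The probabilities (2.3) take finitely many values. Let $h_0$ be the least positive one and $\beta$ the largest one below $1$. Put $h_*=\mathbb P(\xi\ge1)$.

A *noise* consists of independent uniform variables $U,U_1,U_2,\dots$ on $[0,1]$ and an independent integer variable $\Gamma\ge1$ with $\mathbb P(\Gamma\ge n)=\alpha^{n-1}$. It determines
$$\xi=\Gamma\mathbf 1_{U\le h_*},\qquad \xi'=\Gamma\mathbf 1_{U\le h_0},\qquad \Gamma'=\min\{n\ge0:U_{n+1}>\beta\}.$$
It also determines the maps
$$\Psi^+(x;b)=\begin{cases}x+\xi,&x+\xi<b,\\ b+\Gamma',&x+\xi\ge b,\end{cases}\qquad \Psi^-(x;b)=\begin{cases}x+\xi,&x>b,\\ b+\xi',&x\le b.\end{cases}$$
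We will see that $h_0\le h_*$, so both maps are nondecreasing in $x$.

**Lemma 2.3.** *One can sample $\kappa$ using an independent noise for each $i$, in such a way that:*

*(a) if $\lambda_i>\nu_{i-1}$, then $\kappa_i\le\Psi^+(\lambda_i;\mu_i)$;*

*(b) if $\kappa_i<\mu_i$, then $\kappa_i\ge\Psi^-(\lambda_i;\nu_{i-1})$;*

*(c) if $\lambda_i\le\nu_{i-1}$, then $\kappa_i\le\nu_{i-1}+\Gamma+\Gamma'$.*

*Proof.* Put $l_i=\max(\lambda_i,\nu_{i-1})$ and $r_i=\min(\lambda_{i+1},\nu_i)$. By interlacing, $\mu_i$ and $\kappa_i$ lie in $[l_i,r_i]$. By (2.2), the choice (2.3) is random only if $l_i\le x<r_i$ for some $i$. For such $x$, we have $\sigma_x=11$ exactly when $\mu_i\le x$, and $\sigma'_x=11$ exactly when $\kappa_i>x$.

Thus, once $\kappa_1,\dots,\kappa_{i-1}$ are chosen, particle $i$ starts at $l_i$ and moves right. At each $x<r_i$ it continues with some probability $h_x$ and otherwise stops. The table shows the following.

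- Always $h_x\ge h_0$. Also $h_x\le\beta$ unless $x=\lambda_i=\nu_{i-1}$.
- If $l_i<x<\mu_i$, then $h_x=\alpha\gamma'/(\alpha\gamma'+\gamma'(1-\alpha))=\alpha$.
- If $\nu_{i-1}<x=\lambda_i<\mu_i$, then $h_x=t(A-1)(A-q)/((1-\alpha)\Pi)=h_*$.

If $l_i<\mu_i$, move the particle to $\min(l_i+\Gamma\mathbf 1_{U\le h_{l_i}},\mu_i)$, and stop it there if this is less than $\mu_i$. At the columns $x\ge\mu_i$ with $h_x<1$, use $U_1,U_2,\dots$ in turn, continuing when the current variable is at most $h_x$. This produces the correct law, and (a)–(c) follow. In (c), the possible forced step at $l_i=\mu_i$ is covered by $\Gamma\ge1$. $\square$

## 3. Strong approximation

This section proves Theorem 1.2(a). We treat one particle and one barrier first, and then add the errors over the rows.

### 3.1. A walk with a sticky barrier

The map $\Psi^+$ can pull a walk ahead of its free trajectory, and $\Psi^-$ can hold it back. The total effect is of order one, however many contacts occur.

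**Lemma 3.1.** *The following holds for all small $\theta>0$ and either choice of sign. Fix $n\geq 0$, $x_0\in\mathbb Z$ and any $b_1,\dots,b_n\in\mathbb Z\cup\{\pm\infty\}$. Using independent noises, put $x_m=\Psi^\pm_m(x_{m-1};b_m)$ and $S_m=\xi_1+\dots+\xi_m$. Then*
$$\mathbb E\,e^{\pm\theta(x_n-x_0-S_n)}\le2 .$$

*Proof.* In each case we find variables with $Z_0\le e^{\pm\theta x_0}$, $Z_n=\frac12e^{\pm\theta(x_n-S_n)}$ and $\mathbb EZ_m\le\mathbb EZ_{m-1}$. They involve the threshold $Q_m$ beyond which a walk started at time $m$ has no further contact. This threshold depends only on the noises after time $m$.

**Step 1. The sign $+$.** Put $Q_n=+\infty$ and $Q_{m-1}=\min(b_m,Q_m)-\xi_m$. Let
$$Z_m=e^{-\theta S_m}\phi(x_m,Q_m),\qquad \phi(x,Q)=\begin{cases}\frac12e^{\theta x},&x<Q,\\ e^{\theta Q},&x\ge Q.\end{cases}$$
Then $Z_{m-1}=e^{-\theta S_m}\phi\big(x_{m-1}+\xi_m,\min(b_m,Q_m)\big)$. So $Z_m=Z_{m-1}$ unless $x_{m-1}+\xi_m\ge b_m$ and $Q_m>b_m$. On that event,
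$$Z_m/Z_{m-1}\le e^{\theta\Gamma'_m}-\tfrac12\mathbf 1_{\Gamma'_m=0}.$$
The event and $Z_{m-1}$ are independent of $\Gamma'_m$. The right side has mean $\mathbb Ee^{\theta\Gamma'}-(1-\beta)/2$, which is at most $1$ for small $\theta$.

**Step 2. The sign $-$.** Put $Q_n=-\infty$ and $Q_{m-1}=\max(b_m,Q_m-\xi_m)$. Let $Z_m=e^{\theta S_m}\phi(-x_m,-Q_m)$. As before, $Z_m=Z_{m-1}$ unless $x_{m-1}\le b_m$ and $\xi_m>Q_m-b_m$. On that event $Z_{m-1}=e^{\theta(S_{m-1}-b_m)}$ and
$$Z_m/Z_{m-1}\le e^{\theta(\xi_m-(Q_m-b_m)^+)}-\tfrac12\mathbf 1_{\xi'_m=\xi_m}.$$
Condition on this event and on all noises but the $m$-th. By lack of memory, $\xi_m-(Q_m-b_m)^+$ is stochastically at most $\Gamma$. Also, $\xi'_m=\xi_m$ with probability at least $h_0$. The right side therefore has conditional mean at most $\mathbb Ee^{\theta\Gamma}-h_0/2$, which is at most $1$ for small $\theta$. $\square$

### 3.2. Comparison with Warren's process

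For $p=(i,j)$ write $p^-=(i-1,j-1)$ and $p^+=(i,j-1)$. Missing neighbors are placed at $-\infty$ and $+\infty$, respectively. We use two known results.

*Warren's process* [Wa, Section 4]. There are a continuous process $W(\tau)\in\mathcal C_N$ with $W(0)=0$ and independent Brownian motions $B_p$ with drift $a$ and variance $d^2$ per unit time, such that
$$W_p=B_p+\ell^-_p-\ell^+_p .$$
Here $\ell_p^\pm$ is continuous and nondecreasing, and grows only when $W_p=W_{p^\pm}$. Moreover, $X=(W(M)-aM)/(d\sqrt M)$ is a GUE-corners process.

*The KMT coupling* [KMT]. Since $\xi$ has an exponential moment, for each $n$ the walk $S$ with steps $\xi$ can be coupled with $B_p$ so that
$$\mathbb P\Big(\max_{m\le n}|S_m-B_p(m)|>C\log n+x\Big)\le Ce^{-cx}.$$

*Proof of Theorem 1.2(a).* Write $\varepsilon_j=j\log(e+M/j)$, which increases with $j$. The argument has three steps.

**Step 1. The coupling.** For $p$ in row $j$, cut time into blocks of length $\lceil M/j\rceil$. Construct a walk $S_p$ from $B_p$ by using the KMT coupling independently on each block. Complete each step of $S_p$ to a noise by sampling from the conditional law given $\xi$. Do this independently for all $p$. Sample $\lambda(0)$ independently, and run the chain as in Lemma 2.3.

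For $0\le m\le m'\le M$, let
$$\mathcal K_p(m,m')=\sup\big|S_p(m')-S_p(m)-B_p(\tau')+B_p(\tau)\big|,$$
where the supremum is over $\tau\in[m,m+1]$ and $\tau'\in[m',m'+1]$.

Next, start from $\lambda_p(m)$ and apply the maps $\Psi^\pm$ of site $p$ at steps $n=m+1,\dots,m'$. Use the barriers $b_n=\lambda_{p^+}(n-1)$ for the sign $+$, and $b_n=\lambda_{p^-}(n)$ for the sign $-$. If $x^\pm$ is the result, put
$$\mathcal E^\pm_p(m,m')=\max\big\{0,\ \pm\big(x^\pm-\lambda_p(m)-S_p(m')+S_p(m)\big)\big\}.$$
Finally, let
$$\mathcal R_p(m,m')=\mathcal K_p+\mathcal E_p^++\mathcal E^-_p+\Gamma_p(m)+\Gamma'_p(m),$$
with the last two terms omitted if $m=0$.

Let $\mathcal F_j$ be generated by $\lambda(0)$ and all Brownian motions and noises of rows $1,\dots,j$. For $p$ in row $j$, the variable $\mathcal R_p$ is $\mathcal F_j$-measurable, and the barriers are $\mathcal F_{j-1}$-measurable. Lemma 3.1 therefore applies conditionally on $\mathcal F_{j-1}$ and on the noises of row $j$ up to time $m$. The steps $m+1,\dots,m'$ meet at most $2+(m'-m)j/M$ blocks. By Hölder's inequality, for some small $\theta>0$,
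$$\log\mathbb E\big[e^{\theta\mathcal R_p(m,m')}\mid\mathcal F_{j-1}\big]\le C\log(e+M/j)+C\,\frac{m'-m}{M}\,\varepsilon_j. \tag{3.1}$$

**Step 2. Passing to the previous row.** Put
$$D_p(m)=\max_{\tau\in[m,m+1]}|\lambda_p(m)-W_p(\tau)|.$$
We claim that either $D_p(m')\le\lambda_p(0)+\mathcal R_p(0,m')$, or
$$D_p(m')\le D_{p'}(m'')+\mathcal R_p(m,m') \tag{3.2}$$
for some $p'\in\{p^-,p^+\}$, $m\le m'$ and nonnegative $m''\in\{m-1,m\}$.

Let $\tau'$ attain the maximum defining $D_p(m')$. Suppose first that $\lambda_p(m')\ge W_p(\tau')$. Let $\tau\le\tau'$ be the largest time of one of three kinds:

1. $\tau=0$;
2. $W_p(\tau)=W_{p^+}(\tau)$;
3. $\tau$ is an integer in $[1,m']$ with $\lambda_p(\tau-1)\le\lambda_{p^-}(\tau)$.

Put $m=\min(\lfloor\tau\rfloor,m')$. Lemma 2.3(a) applies at steps $m+1,\dots,m'$, and $\ell^+_p$ is constant on $[\tau,\tau']$. Since $\Psi^+$ is monotone,
$$D_p(m')\le\lambda_p(m)-W_p(\tau)+\mathcal K_p(m,m')+\mathcal E^+_p(m,m').$$
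By interlacing and Lemma 2.3(c), the difference $\lambda_p(m)-W_p(\tau)$ is at most $\lambda_p(0)$, $D_{p^+}(m)$ or $D_{p^-}(m)+\Gamma_p(m)+\Gamma'_p(m)$ in the three cases.

If $\lambda_p(m')<W_p(\tau')$, replace the condition in 2 by $W_p(\tau)=W_{p^-}(\tau)$ and the inequality in 3 by $\lambda_p(\tau)\ge\lambda_{p^+}(\tau-1)$. Lemma 2.3(b) gives
$$D_p(m')\le W_p(\tau)-\lambda_p(m)+\mathcal K_p(m,m')+\mathcal E^-_p(m,m').$$
Now $W_p(\tau)-\lambda_p(m)$ is at most $0$, $D_{p^-}(m)$ or $D_{p^+}(m-1)$ in the three cases. This proves the claim.

**Step 3. Summing the errors.** Let $p$ lie in row $k$. Iterating (3.2) gives
$$D_p(M)\le\lambda^k_k(0)+\sum_{j=l}^k\mathcal R_{p_j}(m_j,m'_j) \tag{3.3}$$
for some $l\geq1$ and some sequence satisfying
$$p_k=p,\quad p_{j-1}\in\{p_j^-,p_j^+\},\quad m'_k=M,\quad m'_{j-1}\in\{m_j-1,m_j\},\quad m_l=0.$$
Including the choice of $p$, there are at most $k^24^k\binom{M+k}{k}\le e^{C\varepsilon_k}$ such sequences.

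Fix one of them. We have $\sum_j(m'_j-m_j)\le M$ and $\sum_{j\le k}\log(e+M/j)\le2\varepsilon_k$. Given the lower rows, the increment $\lambda^j_j(0)-\lambda^{j-1}_{j-1}(0)$ exceeds $n$ with probability at most $t^n$. Hence $\mathbb Ee^{\theta\lambda^k_k(0)}\le C^k$ for small $\theta$.

Apply (3.1) for $j=k,\dots,l$ in turn to the right side of (3.3), and then sum over the sequences. This gives
$$\mathbb E\exp\Big(\theta\max_{i\le k}|\lambda^k_i(M)-W^k_i(M)|\Big)\le e^{C\varepsilon_k}.$$
Since $\varepsilon_k\ge k$, Markov's inequality and a union bound over $k$ complete the proof. $\square$

## 4. Collision and entropy estimates

We collect some estimates for GUE corners, show that collisions are rare, and bound the relative entropy.

We first fix notation. Let $\Delta(x)=\prod_{i<j}\frac{x_j-x_i}{j-i}$. The polytope of arrays in $\mathcal C_k$ with top row $x$ has volume $\Delta(x)$. If $x$ is integral, it contains $\Delta((x_i+i)_i)$ integer points, by Weyl's dimension formula. The row $X^k$ has density proportional to $\Delta(x)^2e^{-\sum x_i^2/2}$, and given $X^k$ the array $X$ is uniform on this polytope [Ba].

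Let $\zeta^j_i=2i-j$, so that $g_e(\zeta)=1$ for every edge. Let $V'$ be the union of rows $k-1,k-3,\dots$. Each edge has exactly one endpoint in $V'$. Thus, when the other entries are fixed, interlacing restricts the entries in $V'$ to a product of intervals.

### 4.1. Estimates for the GUE-corners process

**Lemma 4.1.** *For $k\ge2$ and $\delta>0$:*

*(a) $\mathbb E\max_{V_k}|X_p|\le C\sqrt k$ and $\mathbb E\max_{V_k}|X_p-\mathbb EX_p|\le C\sqrt{\log k}$;*

*(b) $\mathbb E\sum_{i<j}(j-i)/(X^k_j-X^k_i)\le k^{5/2}$;*

*(c) $\mathbb E\,\#\{e\in E_k:\sqrt k\,g_e(X)\le\delta\}\le C\delta k^2$;*

*(d) $\lim_{\Lambda\to\infty}\limsup_{k\to\infty}k^{-3/2}\,\mathbb E\sum_{e\in E_k}g_e(X)\mathbf 1\{\sqrt k\,g_e(X)>\Lambda\}=0$.*

*Proof.* Part (a) follows from the standard bound on the norm of a GUE matrix and from Gaussian concentration, since each $X_p$ is a Lipschitz function of the matrix [AGZ].

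Integration by parts gives $2\,\mathbb E\sum_{l\ne i}(X^k_i-X^k_l)^{-1}=\mathbb EX^k_i$. Multiply by $i$, sum over $i$, and use $\mathbb E\sum_i(X^k_i)^2=k^2$. This proves (b).

For (c), put $x=\sqrt kX$. Let $n_\delta$ count the entries of $x$ in $V'$ that lie within $\delta$ of an endpoint of their interval. On each interval, the corresponding factor of $2^{n_\delta}$ integrates to at most the length plus $2\delta$. So the integral of $2^{n_\delta}$ over the polytope is at most the volume of the arrays with top row $x^k$ and all gaps at least $-\delta$. Adding $\delta\zeta$ shows that this volume is $\Delta(x^k+\delta\zeta^k)$. By Jensen's inequality,
$$\mathbb E[n_\delta\mid x^k]\log2\le2\delta\sum_{i<j}\frac{j-i}{x^k_j-x^k_i}.$$
At most $4n_\delta$ gaps of $x$ are at most $\delta$, so (c) follows from (b).

For (d), let $\ell_j(\Lambda)$ be the total length of the spacings of row $j$ that exceed $\Lambda/\sqrt j$. Fix $y\in(-2,2)$. By convergence to the sine process [AGZ, Chapter 3], the upper limit in $j$ of the probability that $y\sqrt j$ lies in such a spacing tends to $0$ as $\Lambda\to\infty$. Also $\mathbb E(\max_i|X^j_i|-2\sqrt j)^+=o(\sqrt j)$. Integrating over $y$, we obtain
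$$\lim_{\Lambda\to\infty}\limsup_{j\to\infty}j^{-1/2}\,\mathbb E\ell_j(\Lambda)=0.$$
The gaps between rows $j-1$ and $j$ subdivide the spacings of row $j$. So a row $j\ge\epsilon k$ contributes at most $\ell_j(\Lambda\sqrt\epsilon)$ to the sum in (d). By (a), the rows $j<\epsilon k$ contribute at most $C(\epsilon k)^{3/2}$ in expectation. Let $k\to\infty$, then $\Lambda\to\infty$, then $\epsilon\to0$. $\square$

### 4.2. Collisions

Consider the first $k$ rows of a configuration. Let $n_1,\dots,n_6$ count its vertices of the six types, in the order of the table in Section 1.2. Counting occupied bottom, top and left edges gives
$$n_2+n_3+n_5=\tbinom k2,\qquad n_2+n_3+n_6=\tbinom{k+1}2,\qquad n_2+n_4+n_6=|\lambda^k|. \tag{4.1}$$
The number of *collisions*, that is, of zero gaps, is $\mathsf n=n_2+n_3$. By (4.1), the conditional law of the array given $\lambda^k$ is proportional to
$$\omega(\lambda)=(qt^2)^{n_3}\big((1-t)(1-qt)\big)^{-\mathsf n}.$$
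Choose $C_0$ such that $|\log\omega|\le C_0\mathsf n$.

**Lemma 4.2.** *There is a constant $K\ge2$ such that, with*
$$\Theta_0=\sum_{i<j}\log\Big(1+\frac{K(j-i)}{\lambda^k_j-\lambda^k_i}\Big),$$
*we have*
$$\mathbb P^{k,M}_{u,v}(\lambda\mid\lambda^k)\le e^{C_0\mathsf n+\Theta_0}/\Delta(\lambda^k),\qquad \mathbb E[\mathsf n\mid\lambda^k]\le2\Theta_0 .$$

*Proof.* All sums below are over configurations with top row $\lambda^k$. An entry in $V'$ takes part in at most four collisions, and only if it is at an endpoint of its interval. Put $K_0=\lceil e^{4(C_0+1)}\rceil$. The sum of the corresponding factor of $e^{(C_0+1)\mathsf n}$ over an interval $[l,r]$ is at most the number of integers in $[l-K_0,r+K_0]$.

Hence $\sum e^{(C_0+1)\mathsf n}$ is at most the number of integer arrays with top row $\lambda^k$ and all gaps at least $-K_0$. Add $K_0\zeta$ and use Weyl's formula. With $K=2K_0+1$ we get
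$$\sum e^{(C_0+1)\mathsf n}\le\Delta(\lambda^k)e^{\Theta_0}. \tag{4.2}$$

There are $\Delta(\lambda^k)$ integer arrays with $\lambda^{j+1}_i\le\lambda^j_i<\lambda^{j+1}_{i+1}$, and all are configurations. The Cauchy–Schwarz inequality gives $\Delta(\lambda^k)^2\le\sum\omega\cdot\sum\omega^{-1}$. By (4.2), $\sum\omega\ge\Delta(\lambda^k)e^{-\Theta_0}$, which is the first claim. Using (4.2) again, $\mathbb E[e^{\mathsf n}\mid\lambda^k]\le e^{2\Theta_0}$. Jensen's inequality gives the second claim. $\square$

Now take the coupling of Theorem 1.2(a), and write $W=aM+d\sqrt MX$. Put
$$\mathcal D=\max_i|\lambda^k_i-W^k_i|,\qquad \Theta=\sum_{i<j}\log\Big(1+\frac{K(k+\mathcal D)}{\lambda^k_j-\lambda^k_i}\Big)\ge\Theta_0,\qquad\rho=\sqrt{k/M}.$$
For $k\le M$, Theorem 1.2(a) gives
$$\mathbb E\mathcal D^2\le Ck^2\log^2(e/\rho). \tag{4.3}$$

**Lemma 4.3.** *If $k\le M$, then $\mathbb E\Theta\le Ck^2\rho^{1/10}$.*

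*Proof.* We may assume $k\ge2$. Choose a pair $I<J$ uniformly and independently, and let
$$\mathcal G=\{\mathcal D\le k\rho^{-1/4},\ \ W^k_J-W^k_I\ge4k\rho^{-1/2}\}.$$
If the second condition fails, then either $J-I\le k\rho^{1/4}$ or $(J-I)/(X^k_J-X^k_I)\ge c\sqrt k\rho^{-1/4}$. So Lemma 4.1(b) and (4.3) give $\mathbb P(\mathcal G^c)\le C\rho^{1/4}$.

On $\mathcal G$, the $(I,J)$ term of $\Theta$ is at most $K\rho^{1/4}$. Since $\lambda^k_J-\lambda^k_I\ge J-I$, this term is always at most
$$\log\frac{k}{J-I}+\log(1+K+K\mathcal D/k),$$
whose $L^2$ norm is at most $C\log(e/\rho)$. The mean of the term is thus at most $K\rho^{1/4}+C\rho^{1/8}\log(e/\rho)\le C\rho^{1/10}$. $\square$

*Proof of Theorem 1.2(b).* By Proposition 2.2,
$$\sum_\lambda f_M(\lambda^k)\,(qt)^{n_3}t^{n_4}(1-qt)^{n_5}(1-t)^{n_6}=\Pi^{kM}.$$
For fixed $q$ and $A$, the function $f_M$ does not depend on $t$. The left side is a finite sum of polynomials times power series in $t$ that converge for $t<1/A$. We may therefore apply $t\partial_t$ termwise, and (2.1) gives $\mathbb E[n_3+n_4]\ge kMa$.

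By (4.1), $|\lambda^k|=n_4-n_3+\binom{k+1}2$. Hence
$$\mathbb E|\lambda^k|-kMa\ge k^2/2-2\,\mathbb E\mathsf n .$$
By Lemmas 4.2 and 4.3, the right side is at least $k^2/4$ if $k\le cM$. The claim follows because $\mathbb E\sum_iX^k_i=0$. $\square$

### 4.3. Relative entropy

Let $\eta$ be an independent array of independent uniform variables on $[0,1)$. Put
$$\tilde\lambda=\lambda+\zeta+\eta,\qquad \tilde Y=(\tilde\lambda-aM)/(d\sqrt M).$$
Then $\tilde Y\in\mathcal C_k$ and
$$\|\tilde Y-Y\|_k\le C\rho. \tag{4.4}$$
Write $H(\tilde Y\mid X)$ for the relative entropy of the law of $\tilde Y$ with respect to that of $X$, both of rank $k$.

**Lemma 4.4.** *If $2\le k\le M$, then $H(\tilde Y\mid X)\le Ck^2\rho^{1/10}+Ck\log M$.*

*Proof.* Let $\mathsf p$ be the density of $W^k$. The density of $W$ on $\mathcal C_k$ is $\mathsf p(x^k)/\Delta(x^k)$. The density of $\tilde\lambda$, evaluated at $\tilde\lambda$, is $\mathbb P^{k,M}_{u,v}(\lambda)\le\mathbb P^{k,M}_{u,v}(\lambda\mid\lambda^k)$. By Lemma 4.2, the logarithm of the ratio of the two densities at $\tilde\lambda$ is at most
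$$C_0\mathsf n+\Theta+\log\frac{\Delta(W^k)^2}{\Delta(\lambda^k)\Delta(\tilde\lambda^k)}+\frac12\sum_i\big((\tilde Y^k_i)^2-(X^k_i)^2\big)-\log\mathsf p(W^k).$$

We have $\Delta(\tilde\lambda^k)\ge\Delta(\lambda^k)\ge e^{-\Theta}\Delta(W^k)$. So the first three terms have total mean at most $Ck^2\rho^{1/10}$.

For the fourth term, use $|\tilde Y^k_i-X^k_i|\le(\mathcal D+k+1)/(d\sqrt M)$ and $\mathbb E\sum_i(X^k_i)^2=k^2$. By (4.3) and the Cauchy–Schwarz inequality, its mean is at most $Ck^2\rho\log^2(e/\rho)$.

The mean of the last term is the differential entropy of $W^k$. Gaussian vectors maximize entropy for a given second moment, so it is at most $\frac k2\log(2\pi e\,d^2Mk)\le Ck\log M$. $\square$

## 5. Proof of Theorem 1.1

The remaining ingredient is a stability property of the GUE-corners process. Its proof is deferred to Section 6.

**Proposition 5.1.** *Let $k\to\infty$ along a sequence, and let $\tilde Y$ be any random elements of $\mathcal C_k$ with finite second moments. Suppose that*
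$$H(\tilde Y\mid X)=o(k^2),\qquad \mathbb E\max_{V_k}|\tilde Y_p-\mathbb EX_p|=o(\sqrt k).$$
*Then there are couplings with $\mathbb E\|\tilde Y-X\|_k\to0$.*

*Proof of Theorem 1.1.* Suppose that $k=o(M)$. For those $M$ with $k\le M^{1/4}$, Theorem 1.2(a) gives
$$\mathbb E\|Y-X\|_k\le3\sqrt k\;\mathbb E\max_{V_k}|Y_p-X_p|\le Ck^{3/2}M^{-1/2}\log(e+M)\to0 .$$

For the remaining $M$ we have $\log M=o(k)$, so Lemma 4.4 gives $H(\tilde Y\mid X)=o(k^2)$. By Theorem 1.2(a), (4.4) and Lemma 4.1(a),
$$\mathbb E\max_{V_k}|\tilde Y_p-\mathbb EX_p|\le C\sqrt k\,\rho\log(e/\rho)+C\sqrt{\log k}=o(\sqrt k).$$
Proposition 5.1 and (4.4) now give the required couplings.

Conversely, suppose that $k\ge\epsilon M$ along a subsequence, and let $C_1$ be a large constant. If $k\le C_1M$, apply Theorem 1.2(b) to row $j=\lfloor\min(\epsilon,c)M\rfloor$. It gives $\mathbb E\|Y-X\|_k\ge j/(4d\sqrt{kM})$, which stays bounded away from zero. If $k>C_1M$, then Lemma 4.1(a) gives
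$$Y^k_k-Y^k_1\ge\frac{k-1}{d\sqrt M}\ge2\,\mathbb E\max_{V_k}|X_p|+\sqrt k .$$
In this case $\mathbb E\|Y-X\|_k\ge1/2$. $\square$

## 6. The transport argument

We now prove Proposition 5.1. The entropy bound forces the optimal transport map to be close to a translation on most small blocks of sites. Since the map preserves the cone, such a translation cannot shrink a gap that can be closed inside the block. The sum of all gaps is nearly preserved, so few gaps can grow either.

*Proof of Proposition 5.1.* Put $x=\sqrt kX$. Its density on $\mathcal C_k$ is $e^{-\Phi}$, where
$$\Phi(x)=\frac1{2k}\sum_i(x_i^k)^2-\log\Delta(x^k)+\text{const}.$$
The function $\Phi$ is convex and depends only on the top row. Also $\nabla\Phi(x)\in L^2$, because the density of the top row contains the factor $\Delta^2$.

By the theorems of Brenier and McCann [Vi, Theorems 2.12 and 4.8], there is a convex function $\varphi$, finite in the interior of $\mathcal C_k$, such that $\nabla\varphi(x)$ has the law of $\sqrt k\tilde Y$. Moreover, the change of variables formula holds almost surely, with Jacobian the determinant of the absolutely continuous part of $D^2\varphi$. We use this coupling.

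Put $\vartheta(x)=\nabla\varphi(x)-x$ and $\psi_e=g_e(\vartheta)$. Since $\nabla\varphi(x)\in\mathcal C_k$,
$$\psi_e\ge-g_e(x). \tag{6.1}$$
The second hypothesis and Lemma 4.1(a) give $\mathbb E\max_p|\vartheta_p|=o(k)$. It remains to show that $\mathbb E\sum_e|\psi_e|=o(k^2)$.

Identify the site $(i,j)$ with $(i,i-j)\in\mathbb Z^2$. The edges become nearest-neighbor edges, and $\mathcal C_k$ becomes the set of functions on a triangle that are nondecreasing for the coordinatewise order. The sum of all gaps telescopes along at most $2k$ lines. Therefore
$$\mathbb E\sum_eg_e(x)\le Ck^2,\qquad \mathbb E\Big|\sum_e\psi_e\Big|=o(k^2). \tag{6.2}$$
Writing $\psi_e^-$ for the negative part, it is enough to prove
$$\mathbb E\sum_e\psi_e^-=o(k^2). \tag{6.3}$$
We do so in four steps.

**Step 1. The derivatives of $\vartheta$ are small.** Let $n=|V_k|$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of the absolutely continuous part of $D^2\varphi$, and let $D^2_s\varphi$ be its singular part. The latter is a positive semidefinite matrix of measures. The change of variables formula and the convexity of $\Phi$ give
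$$H(\tilde Y\mid X)=\mathbb E\Big[\Phi(x+\vartheta)-\Phi(x)-\sum_l\log\mu_l\Big]\ge\mathbb E\Big[\nabla\Phi\cdot\vartheta-\sum_l\log\mu_l\Big]. \tag{6.4}$$

To integrate by parts, let $\chi(x)=\chi_0(\epsilon x)\prod_eh(g_e(x)/\epsilon)$. Here $\chi_0$ is a smooth compactly supported cutoff equal to $1$ near the origin. The function $h$ is smooth and nondecreasing, with $h=0$ on $(-\infty,1]$ and $h=1$ on $[2,\infty)$. Then
$$\int\chi e^{-\Phi}\,d(\operatorname{tr}D^2\varphi)-n\,\mathbb E\chi=\mathbb E[\chi\,\nabla\Phi\cdot\vartheta]-\mathbb E[\nabla\chi\cdot\vartheta].$$
By (6.1),
$$-\nabla\chi\cdot\vartheta\le C\epsilon|\vartheta|+C\sum_e\mathbf 1\{g_e(x)\le2\epsilon\}.$$
Let $\epsilon\to0$ with $k$ fixed. Fatou's lemma gives $\int e^{-\Phi}d(\operatorname{tr}D^2\varphi)-n\le\mathbb E[\nabla\Phi\cdot\vartheta]$, where integrals are over the interior of the cone. With (6.4), this yields
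$$\mathbb E\sum_l(\mu_l-1-\log\mu_l)+\int e^{-\Phi}\,d(\operatorname{tr}D_s^2\varphi)\le H(\tilde Y\mid X)=o(k^2).$$

For every $\delta>0$ we have $|\mu-1|\le\delta+C_\delta(\mu-1-\log\mu)$. Hence $\int e^{-\Phi}\,d\operatorname{tr}|D\vartheta|=o(k^2)$, where $|D\vartheta|$ is the matrix absolute value. Every symmetric matrix $S$ satisfies $|S_{pp'}|\le\frac12(|S|_{pp}+|S|_{p'p'})$. Thus, for each fixed $L$,
$$\sum_{|p-p'|_\infty\le L+1}\int e^{-\Phi}\,d|\partial_{p'}\vartheta_p|=o(k^2). \tag{6.5}$$

**Step 2. Most gaps can be closed locally.** Fix $L\ge1$. We consider an edge $e$ from $p$ to $p+(1,0)$; the other direction is symmetric. Call $e$ *interior* if $p+[-L-1,L+1]^2$ lies in the triangle. All but $O(Lk)$ edges are interior.

For such an edge, put $\mathsf B=p+[-L,L]^2$. Let $\mathcal A_e\subset\mathbb R^{\mathsf B}$ be the polytope of arrays in $\mathcal C_k$ that agree with $x$ outside $\mathsf B$. The block $\mathsf B$ misses the top row, so given the entries outside $\mathsf B$, the array $x$ is uniform on $\mathcal A_e$. All coordinates of points of $\mathcal A_e$ lie in one interval of length
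$$\Lambda_e=x_{p+(L+1,L+1)}-x_{p-(L+1,L+1)}.$$
By (6.2), $\sum_e\mathbb E\Lambda_e\le CLk^2$.

Call an interior edge *good* if
$$x_{p+(1,-L-1)}\le x_{p+(0,L+1)}.$$
We claim that $\mathcal A_e$ then contains a point $x_*$ with $g_e(x_*)=0$. Indeed, by goodness and monotonicity,
$$z:=\max\big(x_{p+(-L-1,0)},x_{p+(1,-L-1)}\big)\le\min\big(x_{p+(L+1,0)},x_{p+(0,L+1)}\big).$$
Replace the entries at sites $\le p+(1,0)$ by their minimum with $z$. Then replace the entries at sites $\ge p$ by their maximum with $z$. Both operations preserve monotonicity. By the last display, neither changes an entry outside $\mathsf B$. The resulting array equals $z$ at both ends of $e$, which proves the claim.

If an interior edge is not good, then the horizontal gap starting at $p+(0,-L-1)$ exceeds the sum of the $2L+2$ vertical gaps above that site. So either this gap exceeds $\sqrt L$, or at least $L$ of those vertical gaps are at most $L^{-1/2}$. By (6.2) and Lemma 4.1(c), the expected number of such edges is at most $CL^{-1/2}k^2$.

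**Step 3. Good gaps do not shrink.** Fix $\Lambda>0$ and $\delta\in(0,1)$. Condition on the entries outside $\mathsf B$, and suppose that $e$ is good and $\Lambda_e\le\Lambda$. Regard $\psi_e$ as a function on the interior of $\mathcal A_e$. Let $\bar\psi$ be its average, and let
$$\mathcal V_e=\frac1{\operatorname{vol}\mathcal A_e}\sum_{p'\in\mathsf B}|\partial_{p'}\psi_e|(\operatorname{int}\mathcal A_e).$$
The $L^1$ Poincaré inequality on a convex domain [AD] bounds the mean deviation of a function by the diameter times its mean gradient. By approximation it holds for functions of bounded variation. So the average of $|\psi_e-\bar\psi|$ is at most $C_L\Lambda\mathcal V_e$.

The set $x_*+\delta(\mathcal A_e-x_*)$ occupies a fraction $\delta^{|\mathsf B|}$ of $\mathcal A_e$. On it we have $\psi_e\ge-\delta\Lambda$, by (6.1). It follows that $\bar\psi\ge-\delta\Lambda-\delta^{-|\mathsf B|}C_L\Lambda\mathcal V_e$. Thus the conditional mean of $\psi^-_e$ is at most
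$$\delta\Lambda+C_{L,\delta}\Lambda\mathcal V_e .$$

The density $e^{-\Phi}$ is constant on $\mathcal A_e$. Fubini's theorem for functions of bounded variation [AFP, Section 3.11] therefore gives
$$\mathbb E\mathcal V_e=\sum_{p'\in\mathsf B}\int e^{-\Phi}\,d|\partial_{p'}\psi_e|.$$
By (6.5), $\sum_e\mathbb E\mathcal V_e=o(k^2)$. Since $\delta$ is arbitrary,
$$\mathbb E\sum_e\psi^-_e\,\mathbf 1\{e\text{ is good},\ \Lambda_e\le\Lambda\}=o(k^2). \tag{6.6}$$

**Step 4. The remaining gaps.** By Step 2, the expected number of edges left out of (6.6) is at most
$$O(Lk)+CL^{-1/2}k^2+CLk^2/\Lambda .$$
Taking first $L$ and then $\Lambda$ large makes this an arbitrarily small fraction of $k^2$ as $k\to\infty$. On these edges we use $\psi^-_e\le g_e(x)$. By the uniform integrability in Lemma 4.1(d), their expected contribution is also an arbitrarily small fraction of $k^2$. Together with (6.6), this proves (6.3). $\square$
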